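# Propagators of the gravitino and of all massless half-integer spins in anti de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the gauge invariant part of the propagator of a massless fermion of any spin $\ell+\frac12$ in $AdS_{d+1}$, $d\ge3$, including all trace terms. For the gravitino the answer is elementary, and it corrects the expression in the literature. We also write the massive gravitino propagator, with its normalization and contact terms, in terms of four Dirac propagators.

## 1 Introduction

Perturbation theory in anti de Sitter space needs a bulk-to-bulk propagator for each exchanged field. Supergravity contains gravitini, and supersymmetric higher spin theories contain a massless fermion of every half-integer spin. The propagators of these fields are much less well understood than those of their bosonic partners.

The method of invariant bitensors [1] gives the Dirac propagator in any dimension [2]. For the photon and the graviton, D'Hoker et al. [3] found compact formulas by dropping the terms that vanish between conserved currents, and we follow their strategy. Bosons of any spin were treated by recursion relations and spectral integrals in [4,5]. Simple gauges for the graviton are discussed in [6]. Embedding formalisms have been developed for spin $\frac12$ [7] and for chiral field strengths in $AdS_4$ [8].

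Current exchange by the gravitino was studied in operator form in [9]. In position space, Anguelova and Langfelder [10] reduced the massive case to Heun's equation, and a possible reduction to hypergeometric functions was raised in [11]. Basu and Uruchurtu [12] selected the Heun solution appropriate to $AdS_{d+1}$, leaving its normalization implicit, and proposed a massless propagator. For higher half-integer spin the field equation is due to Fang and Fronsdal [13], and its coupling to conserved currents was analysed in [14]. We know of no explicit position space propagator for these fields in general dimension.

We work in Euclidean $AdS_{d+1}$ of unit radius with $d\geq3$, and set

$$\lambda=\frac{d-1}{2},\qquad \Omega=\frac{2\pi^{(d+1)/2}}{\Gamma(\frac{d+1}{2})}.$$

Let $\sigma$ be the distance between points $X$ and $Y$, and let $\xi=\cosh\sigma$ and $n_\mu=D_\mu\sigma$. Primed indices refer to $Y$, and a hat denotes contraction with $\Gamma_\mu$. Symmetric indices are contracted with vectors $W$ at $X$ and $V$ at $Y$. With $\Lambda$ the spinor parallel propagator, our basic objects are

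$$w=-W^\mu V^{\nu'}\partial_\mu\partial_{\nu'}\xi,\qquad \Lambda_\pm=e^{\pm\sigma\hat n/2}\Lambda .$$

All spins are governed by one transform. For a polynomial $P$, define

$$T_\nu[P]=c_\nu\int_{-\infty}^{\infty}\frac{d\tau}{(\xi^2-1+\tau^2)^{\nu+1/2}}\Big(\xi+\frac{\tau w}{R}\Big)\,P\Big(\frac{\xi w+\tau R}{\xi^2+\tau^2}\Big),\tag{1}$$

where $R=\sqrt{\xi^2+\tau^2-w^2}$ and $c_\nu=\Gamma(\nu+\frac12)/(\sqrt\pi\,\Gamma(\nu))$. We shall see that (1) is a polynomial in $w$ whose coefficients are finite sums of Gauss hypergeometric functions. We apply it to the Gegenbauer polynomials

$$P_0=\frac{C^{\lambda}_{\ell}}{k_\ell},\qquad P_1=\frac{C^{\lambda}_{\ell-1}}{k_\ell},\qquad k_\ell=\frac{2^\ell(\lambda)_\ell}{\ell!}.$$

Our main result, proved in sections 3 and 4, is that for unit $W,V$ the massless propagator of spin $\ell+\frac12\geq\frac32$ is

$$\boxed{\;\Theta=-\frac1\Omega\Big[A\Lambda_+-B\Lambda_-+\hat W\,(E\Lambda_++C\Lambda_-)\,\hat V\Big]\;}\tag{2}$$

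with

$$\begin{aligned}
A&=T_{\lambda+1}[P_0],& B&=-\frac{\partial_\xi T_\lambda[P_0]+\partial_wT_\lambda[P_1]}{d-1},\\
E&=T_{\lambda+1}[P_1],& C&=\frac{\partial_w T_\lambda[P_0]+\partial_\xi T_\lambda[P_1]}{d-1}.
\end{aligned}\tag{3}$$

The precise statement is as follows. *Let $J$ be a smooth conserved current of compact support. Then the Fang–Fronsdal equation with source $J$ has a square integrable solution, and every such solution differs from $\int\Theta J$ by a gradient $(W\cdot D-\frac12\hat W)\chi$.* Thus (2) gives the exact exchange between any two such currents, even when their supports overlap.

For the gravitino, (2) becomes

$$\Theta_{\mu\nu'}=\frac{1}{\Omega\sinh^d\sigma}\Big[\partial_\mu\partial_{\nu'}\xi\;\hat n\Lambda_--\frac{1}{d-1}\,\Gamma_\mu\Big(\hat n\Lambda_++\frac{\sinh\sigma}{d-1}\Lambda_-\Big)\Gamma_{\nu'}\Big].\tag{4}$$

In section 2 we derive the massive gravitino propagator (10) by an independent method. In section 5 we check that it reproduces (4), and we explain the disagreement with [12].

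## 2 The massive gravitino propagator

We wish to solve

$$(\mathcal R\psi)^\mu\equiv\Gamma^{\mu\nu\rho}D_\nu\psi_\rho+m\Gamma^{\mu\nu}\psi_\nu=-J^\mu\tag{5}$$

for $m>\lambda$, the massless value being $m=\lambda$. The source is smooth and compactly supported, and need not be conserved. In this section fields are square integrable together with their derivatives.

We build the answer from spin $\frac12$ propagators. Related constructions were given for massive spin 2 in [15] and for spin $\frac32$ in four-dimensional de Sitter space in [16].

On a complete manifold the Dirac operator on any spinor-tensor bundle is essentially skew-adjoint [17]. Hence $S_y=(y-\hat D)^{-1}$ exists for real $y\neq0$. For $y>0$ its kernel on spinors is [2]

$$S_y=\frac{\Gamma(y+\lambda+1)\,\zeta^{\,y+d/2}}{2^{2y+d+1}\pi^{d/2}\,\Gamma(y+\frac12)}\Big[F_0-\tanh\frac\sigma2\;\hat n\,F_1\Big]\Lambda ,\tag{6}$$

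where $F_j={}_2F_1(y+\lambda+1,y+j;2y+1;\zeta)$ and $\zeta=2/(\xi+1)$. The kernel $S_{-y}$ is obtained by reversing the sign of $F_0$.

Write $\omega$ for $\hat D$ acting on spinors. From $[D_\mu,D_\nu]=-\frac12\Gamma_{\mu\nu}$ we have

$$\hat DD_\mu\alpha=D_\mu\omega\alpha-\tfrac d2\Gamma_\mu\alpha,\qquad \hat D\Gamma_\mu\beta=2D_\mu\beta-\Gamma_\mu\omega\beta,\qquad D^2=\omega^2-\tfrac{d(d+1)}4 .$$

Consider fields $\psi_\mu=D_\mu\alpha+\Gamma_\mu\beta$. The map $(\alpha,\beta)\mapsto(D\cdot\psi,\Gamma\cdot\psi)$ and the action of $\mathcal R$ on $(\alpha,\beta)$ are given respectively by

$$G=\begin{pmatrix}\omega^2-\frac{d(d+1)}4&\omega\\ \omega&d+1\end{pmatrix},\qquad
\mathcal R=\begin{pmatrix}-m&1-d\\ m\omega+\frac{d(d-1)}4&(d-1)\omega+md\end{pmatrix}.$$

The determinant $\det G=d(\omega^2-(\lambda+1)^2)$ is invertible, because the spectrum of $\omega$ is imaginary. So every vector-spinor is uniquely the sum of such a field and a transverse, $\Gamma$-traceless field $\psi^T$.

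The operator $\hat D$ preserves this orthogonal decomposition, and (5) gives $(m-\hat D)\psi^T=J^T$. Put $j=(D\cdot J,\Gamma\cdot J)$ and $v_c=(1,c)$. Since $\det\mathcal R=-d(m^2-\lambda^2)$, the rest of the solution is

$$(\alpha,\beta)=-\mathcal R^{-1}G^{-1}j=\frac1d\Big[\frac{v_{-1/2}\otimes v_{-1/2}}{(m-\lambda)(\omega-\lambda-1)}-\frac{v_{1/2}\otimes v_{1/2}}{(m+\lambda)(\omega+\lambda+1)}\Big]j.\tag{7}$$

Next we find a simple kernel with the same transverse part. Embed the space as $X^2=-1$ in $\mathbb R^{d+1,1}$ and let $e_\mu=\partial_\mu X$, so that $D_\mu e_\nu=g_{\mu\nu}X$. Apply $S_m$ to each ambient component of $e^\nu J_\nu$ and call the result $\chi$. Then

$$\tilde\psi_\mu=e_\mu\cdot\chi=-\int\partial_\mu\partial_{\nu'}\xi\,S_mJ^{\nu'},\qquad \phi=X\cdot\chi$$

obey

$$(m-\hat D)\tilde\psi_\mu+\Gamma_\mu\phi=J_\mu,\qquad (m-\hat D)\phi+\Gamma\cdot\tilde\psi=0.$$

These fields and their derivatives are $O(e^{-(d/2+m-1)\sigma})$, and so are square integrable since $m>1$. It follows that $\tilde\psi^T=\psi^T$. The other components satisfy

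$$(m-M)(\tilde\alpha,\tilde\beta,\phi)=(G^{-1}j,0),\qquad M=\begin{pmatrix}\omega&2&0\\-\frac d2&-\omega&-1\\-\omega&-d-1&\omega\end{pmatrix}.$$

The matrix $M$ is symmetric with respect to the bilinear form $\mathrm{diag}(G,1)$. Its eigenvalues, eigenvectors and squared norms are

$$\begin{array}{lll}-\omega,&(1,-\omega,-\frac d2),&d(\omega^2-\frac14),\\[2pt] \omega\pm1,\quad&(1,\pm\frac12,\mp\omega-\lambda-1),\quad&(2\omega\pm1)(\omega\pm(\lambda+1)).\end{array}\tag{8}$$

Therefore

$$(\tilde\alpha,\tilde\beta)=\Big[\frac{v_{-\omega}\otimes v_{-\omega}}{d(\omega^2-\frac14)(m+\omega)}+\sum_\pm\frac{v_{\pm1/2}\otimes v_{\pm1/2}}{(2\omega\pm1)(\omega\pm(\lambda+1))(m\mp1-\omega)}\Big]j.\tag{9}$$

The poles at $\omega=\pm\frac12$ cancel within (9). Those at $\omega=\pm(\lambda+1)$ have the same residues in (7) and (9). Both matrices vanish as $\omega\to\infty$, so their difference is the sum of its pole parts at $\omega=-m,\ m-1,\ m+1$.

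Writing $\nabla^c_\mu=D_\mu+c\Gamma_\mu$, we obtain

$$\boxed{\begin{aligned}\Theta_{\mu\nu'}={}&-\partial_\mu\partial_{\nu'}\xi\;S_m+\frac{4\,\nabla^{m}_\mu S_{-m}\nabla^{m}_{\nu'}}{d(4m^2-1)}\\&-\frac{\nabla^{1/2}_\mu S_{m-1}\nabla^{1/2}_{\nu'}}{(2m-1)(m+\lambda)}-\frac{\nabla^{-1/2}_\mu S_{m+1}\nabla^{-1/2}_{\nu'}}{(2m+1)(m-\lambda)}\end{aligned}}\tag{10}$$

where $\nabla^c_{\nu'}$ acts on the current. This is an identity of operators, so it fixes the normalization and every contact term. By (6), only Gauss hypergeometric functions occur.

## 3 The massless field equation for arbitrary spin

A field of spin $\ell+\frac12$ is a spinor $\psi(X,W)$ that is a homogeneous polynomial of degree $\ell$ in $W$. Define

$$t=\Gamma\cdot\partial_W,\qquad \mathcal D_\mu=D_\mu-\tfrac12\Gamma_\mu,\qquad \mathfrak d=W\cdot\mathcal D,\qquad \mathrm{div}=\partial_W\cdot\mathcal D .$$

The Fang–Fronsdal field obeys $t^3\psi=0$, and its gauge transformations are $\mathfrak d\epsilon$ with $t\epsilon=0$. As in [14], we couple it to a current with $\mathrm{div}\,J=0$. The field equation is [13,14]

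$$Q\mathcal F\psi=-\mathsf PJ,\tag{11}$$

where $\mathsf P$ is the orthogonal projector on $\ker t^3$, and

$$Q=1-\tfrac12\hat Wt-\tfrac14W^2t^2,\qquad \mathcal F=\hat D-m-\hat Wt-\mathfrak d\,t,\qquad m=\ell+\lambda-1 .$$

For $\ell=1$ this is (5) with $m=\lambda$.

Both $Q$ and $\mathcal F$ preserve $\ker t^3$. In Appendix A we show that $Q$ is invertible there, and that $\Pi=Q^{-1}\mathsf P$ has the kernel

$$\Pi=P_0(W\cdot V)-P_1(W\cdot V)\,\hat W\hat V\tag{12}$$

for unit $W,V$. So (11) is equivalent to $\mathcal F\psi=-\Pi J$.

We first replace $\mathcal F$ by an operator that commutes with $\mathfrak d$. The connection $\mathcal D$ is flat, and we trivialize the spinor bundle by its parallel sections, the Killing spinors. Concretely, spinors take values in a fixed module of the even Clifford algebra of $\mathbb R^{d+1,1}$, with

$$\Gamma_\mu=e_\mu X,\qquad \mathcal D_\mu=\partial_\mu .$$

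Here juxtaposition of ambient vectors denotes the Clifford product. One checks that $\Gamma_\mu\Gamma_\nu=e_\mu e_\nu$ and $D_\mu\Gamma_\nu=0$.

Transport by $\mathcal D$ is $\Lambda_+$, and $\hat n=(\xi+XY)/\sinh\sigma$. Hence in this frame

$$\Lambda_+=1,\qquad\Lambda_-=-XY,\qquad \hat W=WX,\qquad \hat V=VY.\tag{13}$$

The gradient becomes the generator of the geodesic flow, $\mathfrak d=W\cdot\partial_X+W^2X\cdot\partial_W$. We write $\mathfrak d'$ for the same operator in $Y,V$. A kernel of the form $\mathfrak d'\mathcal B$ integrates to zero against a conserved current.

Let $a\wedge b=\frac12(ab-ba)$, and introduce the spin-orbit operator

$$K=X\wedge\partial_X+W\wedge\partial_W=-\hat D+\tfrac{d+1}2+\hat Wt-W\cdot\partial_W .$$

It is built from constant matrices and generators of isometries, so it commutes with $\mathfrak d$. Put $L=K+2\ell-2$ on fields of every rank. On rank $\ell$ we have

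$$L=m-\hat D+\hat Wt,\qquad \mathcal F=-L-\mathfrak d\,t.\tag{14}$$

On rank $\ell-1$, $L$ has the same form with $m+1$ in place of $m$.

Since $t$ is the adjoint of $\hat W$, the operator $L$ is a skew-adjoint operator plus a bounded Hermitian one that is at least $m\ge1$. It is therefore invertible on square integrable fields.

We also need a slightly larger space. Let $\rho$ be the logarithm of the hyperbolic cosine of the distance from a fixed point, and let $\mathcal H$ consist of the fields for which $e^{-\rho/2}\psi$ is square integrable. Conjugation by $e^{\rho/2}$ changes $L$ by a term of norm at most $\frac12$, so $L$ is invertible on $\mathcal H$ as well. In either space the Lichnerowicz formula shows that the first derivatives of $L^{-1}\alpha$ lie in the same space as $\alpha$. Consequently

$$\varphi,\alpha\in\mathcal H,\quad L\varphi=\mathfrak d\alpha\quad\Longrightarrow\quad\varphi=\mathfrak d\,L^{-1}\alpha.\tag{15}$$

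We can now show that (11) has a solution. Let $O^{\mathsf T}$ denote the formal adjoint of $O$ followed by $\Gamma\to-\Gamma$. This operation fixes $\hat D$, $L$, $Q$ and $\Pi$. It exchanges $\hat W$ with $-t$, and $\mathfrak d$ with $-\mathrm{div}$. In particular, $L$ commutes with div.

On $\ker t^3$ the derivative terms of $Q\mathcal F$ are

$$\hat D-(W\!\cdot\! D)t-\hat W(\partial_W\!\cdot\! D)+\hat W\hat Dt+\tfrac12\hat W(W\!\cdot\! D)t^2+\tfrac12W^2(\partial_W\!\cdot\! D)t-\tfrac14W^2\hat Dt^2,$$

and the remaining term is $-Q(m+\frac12\hat Wt)$. Both are invariant under $\mathsf T$, as the reality of the action requires. Since $\mathcal F$ preserves $\ker t^3$, this gives

$$\mathcal F\,\Pi=\Pi\,\mathcal F^{\mathsf T}=-\Pi\,(L+\hat W\,\mathrm{div}).$$

If $J$ is conserved then so is $L^{-1}J$. Hence $\psi=\Pi L^{-1}J$ is a square integrable solution of (11).

It remains to identify the solutions. Write (2) as $\Theta=-\Phi/\Omega$. In the next section we prove that

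$$L\Phi=-\Omega\,\Pi\,\delta(X,Y)+\mathfrak d\mathcal A+\mathfrak d'\mathcal B,\tag{16}$$

where $\Phi,\mathcal A,\mathcal B$ are locally integrable bitensors of order $e^{-(d-3/2)\sigma}$ at large distance. For $d\ge3$ this decay puts $\int\Theta J$ and $\int\mathcal AJ$ in $\mathcal H$.

If $\psi$ is any square integrable solution of (11), then (14) and (16) give

$$L\Big(\psi-\int\Theta J\Big)=\mathfrak d\Big(\frac1\Omega\int\mathcal AJ-t\psi\Big).$$

By (15), $\psi-\int\Theta J=\mathfrak d\chi$, which is the statement made in the introduction. The parameter $\chi$ need not be $\Gamma$-traceless. This does not affect the exchange, since any gradient decouples from a conserved current.

## 4 The gauge invariant massless propagator

We begin with the properties of the transform. Only the part of the integrand of (1) that is even in $\tau$ contributes. For $P=x^k$, the even part of $(\xi+\tau w/R)(\xi w+\tau R)^k$ is

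$$\sum_j\Big[\binom{k}{2j}\xi\,(\xi w)^{k-2j}+\binom{k}{2j+1}\tau^2w\,(\xi w)^{k-2j-1}\Big]\tau^{2j}(\xi^2+\tau^2-w^2)^j .\tag{17}$$

So $T_\nu[x^k]$ is a polynomial in $w$ of degree at most $k$ and parity $(-1)^k$. The integrals that occur have $0\le i\le k$, and Euler's formula gives

$$\int_{-\infty}^\infty\frac{\tau^{2i}\,(\xi^2+\tau^2)^{-k}\,d\tau}{(\xi^2-1+\tau^2)^{\nu+1/2}}=\frac{\mathrm B(i+\frac12,\,k-i+\nu)}{\xi^{2(k-i+\nu)}}\,{}_2F_1\big(\nu+\tfrac12,k-i+\nu;k+\nu+\tfrac12;\xi^{-2}\big).\tag{18}$$

The coefficient of $w^j$ in $T_\nu[P]$ is thus $\xi^{1-2\nu-j}$ times a convergent series in $\xi^{-2}$. Since $|w|\le\xi$ and $\|\Lambda_\pm\|=e^{\sigma/2}$, the kernel $\Phi$ has the decay claimed after (16).

We now compute $L\Phi$ for $X\ne Y$. Take $W^2=V^2=1$ and multiply all kernels on the right by $\frac12(1+\hat V)$. This commutes with $K$, $\mathfrak d$ and $\mathfrak d'$. It loses no information, because $V\to-V$ gives the complementary projector. At the right end of a product we may then replace $VY$ by $1$ and $V$ by $Y$, and (13) gives

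$$\Phi=A+B\,XY+C\,WY+E\,WX .$$

Let $a=W\cdot Y$ and $b=V\cdot X$, and let subscripts $\xi,w$ denote derivatives. For a function $f(\xi,w)$ and a Clifford monomial $N$,

$$K(fN)=(-f_\xi\,X\wedge Y+f_w\,W\wedge V)N+f\,KN .$$

The Clifford relations give the following table.

| $N$ | $(X\wedge Y)N$ | $(W\wedge V)N$ | $KN$ |
|---|---|---|---|
| $1$ | $\xi+XY$ | $WY-w$ | $0$ |
| $XY$ | $-1-\xi XY$ | $2bWY-WX-wXY$ | $(d+1)XY$ |
| $WY$ | $2aXY-WX+\xi WY$ | $wWY-1$ | $(d+1)WY$ |
| $WX$ | $WY-2a-\xi WX$ | $XY-2b+wWX$ | $2d\,WX$ |

With $\kappa=d+2\ell-2$ and $\theta_\pm=\xi\partial_\xi\pm w\partial_w$, we find

$$\begin{aligned}L\Phi={}&\big[(\kappa-d-\theta_+)A+B_\xi-C_w\big]+\big[(\kappa+d+\theta_+)E+C_\xi-B_w\big]WX\\
&+\big[(\kappa+1+\theta_-)B-A_\xi+E_w\big]XY+\big[(\kappa+1-\theta_-)C+A_w-E_\xi\big]WY\\
&+2aE_\xi-2bE_w-2aC_\xi\,XY+2bB_w\,WY .\end{aligned}\tag{19}$$

It is convenient to use $p=\frac12(\xi-w)$ and $q=\frac12(\xi+w)$, so that $\partial_p=\partial_\xi-\partial_w$ and $\partial_q=\partial_\xi+\partial_w$. Put $P_\pm=P_0\pm P_1$ and $\Psi_\pm=-T_\lambda[P_\pm]/2\lambda$. Then (3) reads

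$$f_\pm\equiv A\pm E=T_{\lambda+1}[P_\pm],\qquad g_+\equiv B-C=\partial_q\Psi_+,\qquad g_-\equiv B+C=\partial_p\Psi_- .$$

Define two more polynomials in $w$ by

$$2U_-=(\theta_-+1)g_-+\kappa g_+-\partial_qf_-,\qquad -2U_+=(\theta_-+1)g_++\kappa g_--\partial_pf_+ .\tag{20}$$

The proof rests on the identities

$$(\theta_++d)f_+-\kappa f_-=\partial_qg_+,\qquad (\theta_++d)f_--\kappa f_+=\partial_pg_-,\tag{21}$$

$$\partial_qU_-=\partial_wg_-,\qquad \partial_pU_+=\partial_wg_+ .\tag{22}$$

In each line the second identity follows from the first by $w\to-w$, since $P_\pm(-x)=(-1)^\ell P_\mp(x)$. Both sides are polynomial in $w$ and, by (18), continuous in the real parameter $d$. It is therefore enough to treat $|w|<\xi$ and $d>3$.

In (1) substitute $\tau=(\xi x-w)/\sqrt{1-x^2}$. Then $R=(\xi-wx)/\sqrt{1-x^2}$, the argument of $P$ becomes $x$, and

$$\Big(\xi+\frac{\tau w}R\Big)d\tau=\frac{(\xi^2-w^2)\,dx}{(1-x^2)^{3/2}}.$$

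With $v=\frac12(1+x)$ and $\bar v=1-v$, this gives $T_\nu[P]=c_\nu\,pq\,\langle P,Z^{-\nu-1/2}\rangle$, where

$$Z=\frac{p^2}{\bar v}+\frac{q^2}{v}-1,\qquad\langle P,F\rangle=\int_0^1\frac{P\,F\,dv}{(v\bar v)^{3/2}} .$$

We were led to this kernel by the relation between geodesic Witten diagrams and conformal blocks [18], together with the integral formulas for blocks of conserved currents [19]. Neither is used in the proof.

For $h(Z)=-c_\lambda Z^{-d/2}/2\lambda$ we have

$$\Psi_\pm=pq\langle P_\pm,h\rangle,\qquad f_\pm=2pq\langle P_\pm,h'\rangle .$$

The spin enters through the Gegenbauer relations $xC_\ell'-C_{\ell-1}'=\ell C_\ell$ and $C_\ell'-xC_{\ell-1}'=(\ell+2\lambda-1)C_{\ell-1}$. Their sum and difference are

$$\kappa P_+=(2v\partial_v+d-2)P_-,\qquad \kappa P_-=(-2\bar v\partial_v+d-2)P_+ .$$

We insert these in the brackets and integrate by parts. There are no endpoint terms for $d>3$. Using

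$$\bar v\,\partial_vZ=Z+1-\frac{q^2}{v^2},\qquad -v\,\partial_vZ=Z+1-\frac{p^2}{\bar v^2},$$

together with $2Zh'=-d\,h$ and $2Zh''=-(d+2)h'$, we get

$$\kappa\langle P_-,h'\rangle=\Big\langle P_+,\;2h''-\frac{3h'}{v}-\frac{2q^2h''}{v^2}\Big\rangle,\tag{23}$$

$$\kappa\langle P_+,h\rangle=\Big\langle P_-,\;2h'-\Big(1+\frac{3v}{\bar v}\Big)h-\frac{2p^2h'}{\bar v^2}\Big\rangle.\tag{24}$$

Since $\theta_+Z=2(Z+1)$, we have $(\theta_++d)f_+=4pq\langle P_+,h''\rangle$. Then (23) gives

$$(\theta_++d)f_+-\kappa f_-=pq\Big\langle P_+,\frac{6h'}v+\frac{4q^2h''}{v^2}\Big\rangle=\partial_q^2\Psi_+ ,$$

which is (21).

For (22), let $H=2Zh/(2-d)$, so that $H'=h$, and put

$$\varphi=\Big\langle P_-,\frac v2H+\frac{v}{\bar v}\,p^2h\Big\rangle .$$

Direct differentiation gives $\partial_q\varphi=g_-$. Using $\theta_-=p\partial_q+q\partial_p$ and then (24), we also find

$$\theta_-\varphi=pq\Big\langle P_-,\Big(1+\frac{3v}{\bar v}\Big)h+\frac{2p^2h'}{\bar v^2}\Big\rangle=f_--\kappa\Psi_+ .$$

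Applying $\partial_q$ yields $\theta_-g_-+\partial_p\varphi=\partial_qf_--\kappa g_+$. By (20) this says $2U_-=(\partial_q-\partial_p)\varphi$, or $U_-=\partial_w\varphi$, and (22) follows.

We return to (19). On functions of $\xi$ and $w$,

$$\mathfrak d=-a\partial_\xi+b\partial_w,\qquad \mathfrak d+\mathfrak d'=-(a+b)\partial_p,\qquad \mathfrak d-\mathfrak d'=(b-a)\partial_q .$$

The combinations $N_\pm=(X\pm W)Y$ obey $\mathfrak dN_\pm=\pm N_\pm$ and $\mathfrak d'N_\pm=N_\pm$. The last line of (19) equals

$$\mathfrak d(2C\,XY-2E)-2C\,WY+b\,\partial_wg_+\,N_+-b\,\partial_wg_-\,N_- ,$$

and (22) gives

$$\begin{aligned}b\,\partial_wg_+\,N_+&=U_+N_++\tfrac12(\mathfrak d-\mathfrak d')(\partial_w\Psi_+N_+)-\tfrac12(\mathfrak d+\mathfrak d')(U_+N_+),\\
b\,\partial_wg_-\,N_-&=U_-N_--\tfrac12(\mathfrak d+\mathfrak d')(\partial_w\Psi_-N_-)+\tfrac12(\mathfrak d-\mathfrak d')(U_-N_-).\end{aligned}$$

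The terms $-2C\,WY+U_+N_+-U_-N_-$ cancel the second line of (19), by (20). The first line vanishes by (21). Hence $L\Phi=\mathfrak d\mathcal A+\mathfrak d'\mathcal B$ for $X\neq Y$, with

$$\begin{aligned}\mathcal A&=2C\,XY-2E+\tfrac12\sum_\pm(\partial_w\Psi_\pm-U_\pm)N_\pm,\\ \mathcal B&=\tfrac12\sum_\pm\mp(\partial_w\Psi_\pm+U_\pm)N_\pm .\end{aligned}\tag{25}$$

We must check that (25) defines bitensors of ranks $(\ell-1,\ell)$ and $(\ell,\ell-1)$. By (22) the coefficient of $w^\ell$ in $U_\pm$ is independent of $\xi$. It decays at infinity, so it vanishes. Under $w\to-w$, each of the pairs $U_\pm$ and $\partial_w\Psi_\pm$ is interchanged with a sign $(-1)^{\ell-1}$.

Thus $\mathcal A=\alpha_1+\alpha_2XY+\alpha_3WY$ and $\mathcal B=\beta_2XY+\beta_3WY$. Here $\alpha_1,\alpha_2,\beta_3$ contain only $w^{\ell-1},w^{\ell-3},\dots$, while $\alpha_3,\beta_2$ contain only $w^{\ell-2},w^{\ell-4},\dots$. Once these are made homogeneous with powers of $W^2V^2$, the required bitensors are

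$$\mathcal A=(\alpha_1\Lambda_+-\alpha_2\Lambda_-)\hat V+\alpha_3V^2\,\hat W\Lambda_-,\qquad \mathcal B=\beta_3\hat W\Lambda_--\beta_2W^2\Lambda_-\hat V .$$

Their decay follows from (18) and (20), as for $\Phi$. The contribution at $X=Y$ is computed in Appendix A, and this completes the proof of (16).

## 5 The spin 3/2 and spin 5/2 propagators

With $r=\sinh^2\sigma$, equations (17) and (18) give

$$T_\nu[1]=\frac{\xi}{r^{\nu}},\qquad T_\nu[x]=\frac{w}{r^{\nu}},\qquad T_\nu[x^2]=\frac{\xi}{r^\nu}+2\nu(w^2-\xi^2)\int_\xi^\infty\frac{dy}{(y^2-1)^{\nu+1}} .$$

The spin $\frac52$ propagator follows on taking $P_0=x^2-\frac1{d+1}$ and $P_1=\frac{2x}{d+1}$ in (3).

For the gravitino, $P_0=x$ and $P_1=\frac1{d-1}$. Writing $\beta=r^{-\lambda-1}$, we get

$$A=w\beta,\qquad B=\xi w\beta,\qquad E=\frac{\xi\beta}{d-1},\qquad C=\Big(\frac{r}{d-1}-1\Big)\frac{\beta}{d-1}.$$

Since $\Lambda_+-\xi\Lambda_-=\sinh\sigma\,\hat n\Lambda_-$ and $\xi\Lambda_+-\Lambda_-=\sinh\sigma\,\hat n\Lambda_+$, this is (4). For use in Poincaré coordinates $z,z'$, the results of section 5 of [12] give

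$$\Lambda_\pm=\frac{(\gamma\cdot z)\gamma_0+\gamma_0(\gamma\cdot z')\pm\gamma\cdot(z-z')}{2\sqrt{z_0z_0'}}.$$

The massive propagator provides an independent check of (4). Between conserved currents we may replace $\nabla^c_\mu$ by $(c+\frac12)\Gamma_\mu$. The last term of (10) then drops out, and the limit $m\to\lambda$ is

$$-\partial_\mu\partial_{\nu'}\xi\,S_\lambda+\frac1{d-2}\,\Gamma_\mu\Big(S_{-\lambda}-\frac{S_{\lambda-1}}{d-1}\Big)\Gamma_{\nu'} .\tag{26}$$

At these masses (6) is elementary:

$$S_{\pm\lambda}=-\frac{\hat n\Lambda_\mp}{\Omega\sinh^d\sigma},\qquad S_{\lambda-1}=S_{-\lambda}+\frac{d-2}{d-1}\,\frac{\Lambda_-}{\Omega\sinh^{d-1}\sigma}.$$

Substitution in (26) reproduces (4), including its normalization.

Our result disagrees with the massless propagator of [12]. In the present notation, the final expression there is a constant times $(\partial_\mu\partial_{\nu'}\beta)(\Lambda_+-\Lambda_-)$. By (13), at separated points this equals $\beta\,\Gamma_\mu\Lambda_-\Gamma_{\nu'}$ up to gradients. It therefore gives no exchange between $\Gamma$-traceless conserved currents with disjoint supports: the first term of (4) is missing.

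Equation (10) shows how this arises. The massive propagator has a pole at $m=\lambda$ whose residue is the pure gauge kernel $\mathcal D_\mu S_{\lambda+1}\mathcal D_{\nu'}$. The coefficient of $\Lambda_-$ in $S_{\lambda+1}$ is $\beta/\Omega$, so the part of the residue containing both $\Gamma_\mu$ and $\Gamma_{\nu'}$ is proportional to $\beta\,\Gamma_\mu\Lambda_-\Gamma_{\nu'}$. Its two coefficients, $\beta\cosh\frac\sigma2$ and $\beta\sinh\frac\sigma2$, are the functions $A_9$ and $A_{10}$ of [12] up to a common constant. Solving the transverse traceless equations at $m=\lambda$ thus picks out this residue, whereas the exchange is carried by the finite part (26).

## Appendix A The flat space projector and the contact term

We first verify (12), which is the projector that appears in flat space current exchange [14]. For $W,V$ at the same point, let $F=1-2W\cdot V+W^2V^2$. By the generating function of the Gegenbauer polynomials, $k_\ell$ times the right side of (12) is the part of degree $\ell$ in $W$ of

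$$\mathcal Z=(1-\hat W\hat V)F^{-\lambda}.$$

Using $(V^2\hat W-\hat V)(1-\hat W\hat V)=-F\hat V$, we get $t\mathcal Z=-2F^{-\lambda}\hat V$. The function $F^{-\lambda}$ is harmonic in $W$ in $2\lambda+2=d+1$ dimensions, so $t^3\mathcal Z=0$. Moreover,

$$Q\mathcal Z=F^{-\lambda}+\lambda W^2V^2F^{-\lambda-1}(1-\hat W\hat V)=(1-2W\cdot V)^{-\lambda}+\hat W^3(\cdots).$$

The first term on the right has degree $\ell$ part $k_\ell(W\cdot V)^\ell$, which is $k_\ell$ times the kernel of the identity. The second term is annihilated by $\mathsf P$. Hence the operator (12) obeys $Q\Pi=\mathsf P$, as required.

We now turn to coincident points. By (17), the even part of the factor multiplying $(r+\tau^2)^{-\nu-1/2}$ in (1) is bounded near $\xi=1$, and so is its $\xi$ derivative. It equals $P(w)+O(r+\tau^2)$, and hence also $P(w)+O((r+\tau^2)^{3/4})$ for all $\tau$. For $\nu\geq1$ this gives, coefficient by coefficient in $w$,

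$$T_\nu[P]=r^{-\nu}\big(P(w)+O(r^{3/4})\big),\qquad \partial_\xi T_\nu[P]=-2\nu\xi\,T_{\nu+1}[P]+O(r^{-\nu}).$$

So $A$ and $B$ both equal $\sigma^{-d-1}(P_0+O(\sigma^{3/2}))$, while $E$ and $-C$ both equal $\sigma^{-d-1}(P_1+O(\sigma^{3/2}))$. Integrating (22) in $\xi$, starting from the highest power of $w$, gives $U_\pm=O(\sigma^{1-d})$. In a frame parallel transported from $Y$ we therefore have

$$\begin{aligned}\Phi&=\sigma^{-d}\big(P_0\,\hat n+P_1\hat W\hat n\hat V\big)+O(\sigma^{-d+1/2}),\\ \mathcal A&=-2\sigma^{-d}P_1\,\hat n\hat V+O(\sigma^{-d+1/2}),\qquad \mathcal B=O(\sigma^{1-d}).\end{aligned}$$

All three kernels are locally integrable.

Pair $L\Phi-\mathfrak d\mathcal A-\mathfrak d'\mathcal B$ with a test function, remove the region $\sigma<\varepsilon$, and integrate by parts. The volume term vanishes by section 4. As $\varepsilon\to0$ the surface term gives a delta function, whose coefficient is $\Omega$ times the average over $n$ of

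$$-\hat n\big(P_0\,\hat n+P_1\hat W\hat n\hat V\big)+2P_1(W\cdot n)\,\hat n\hat V=-P_0+P_1\hat W\hat V=-\Pi .$$

This is the contact term in (16).

## References

[1] B. Allen and T. Jacobson, Commun. Math. Phys. 103 (1986) 669; B. Allen and C. A. Lütken, Commun. Math. Phys. 106 (1986) 201.

[2] W. Mück, hep-th/9912059. See also T. Kawano and K. Okuyama, hep-th/9905130.

[3] E. D'Hoker, D. Z. Freedman, S. D. Mathur, A. Matusis and L. Rastelli, hep-th/9902042.

[4] M. S. Costa, V. Gonçalves and J. Penedones, arXiv:1404.5625.

[5] X. Bekaert, J. Erdmenger, D. Ponomarev and C. Sleight, arXiv:1412.0016.

[6] R. Bourne, A. Castro, J. R. Fliss, B. Knighton and Y. T. A. Law, arXiv:2612.08189, and the work of Moga and Skenderis discussed there.

[7] M. Nishida and K. Tamaoka, arXiv:1805.00217; V. Schaub, arXiv:2302.08535.

[8] D. J. Binder, D. Z. Freedman and S. S. Pufu, arXiv:2003.07448.

[9] P. A. Grassi and P. van Nieuwenhuizen, hep-th/0011278; S. Deser and A. Waldron, hep-th/0012014.

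[10] L. Anguelova and P. Langfelder, hep-th/0302087.

[11] G. Esposito and R. Roychowdhury, arXiv:0907.3634.

[12] A. Basu and L. I. Uruchurtu, *Gravitino propagator in anti de Sitter space*, hep-th/0603089.

[13] J. Fang and C. Fronsdal, Phys. Rev. D 22 (1980) 1361.

[14] D. Francia, J. Mourad and A. Sagnotti, hep-th/0701163.

[15] A. Naqvi, hep-th/9911182.

[16] H. Pejhan, M. Enayati, J.-P. Gazeau and A. Wang, arXiv:1909.13450.

[17] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press (1989), Theorem II.5.7.

[18] E. Hijano, P. Kraus, E. Perlmutter and R. Snively, arXiv:1508.00501.

[19] F. A. Dolan and H. Osborn, arXiv:1108.6194.
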